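# A short proof of Tucker-Drob's shift-minimality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tucker-Drob proved that countable groups with the unique trace property are shift-minimal, that groups without fixed price 1 are shift-minimal modulo a finite normal subgroup, and that shift-minimal groups have trivial amenable radical. We give a short, elementary proof. It also yields the stronger result of Bader, Duchesne and Lécureux that every countable group with trivial amenable radical is shift-minimal. The main step is an inequality $h\le(1-p)h$ for an isoperimetric constant $h$, proved with one convolution. An appendix uses the same idea to prove the unique trace theorem of Breuillard, Kalantar, Kennedy and Ozawa without boundary theory.

## 1. Introduction

Throughout, $\Gamma$ is a countable group and $R$ is its *amenable radical*, the largest amenable normal subgroup. An *action* is a measure preserving Borel action on a standard probability space $(X,\mu)$, possibly with atoms. It is *non-trivial* if $\mu$ is not a point mass, and *free* if $\mu(\operatorname{Fix}g)=0$ for all $g\ne e$.

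Let $\mathbf s_\Gamma$ be the shift action on $[0,1]^\Gamma$ with product Lebesgue measure $\beta$. An action $\mathbf a$ on $(X,\mu)$ is *weakly contained* in $\mathbf s_\Gamma$, written $\mathbf a\prec\mathbf s_\Gamma$, if for all Borel sets $A_1,\dots,A_k\subseteq X$, finite $F\subseteq\Gamma$ and $\varepsilon>0$ there are Borel sets $B_1,\dots,B_k\subseteq[0,1]^\Gamma$ with
$$|\mu(gA_i\cap A_j)-\beta(gB_i\cap B_j)|<\varepsilon\qquad(g\in F,\ i,j\le k).$$
The group is *shift-minimal* if every non-trivial $\mathbf a\prec\mathbf s_\Gamma$ is free.

An *invariant random subgroup* (IRS) is a random subgroup whose law is conjugation invariant. It is called amenable, or trivial, if it is almost surely so. It is said to be weakly contained in $\mathbf s_\Gamma$ if the conjugation action on its law is. The group has the *unique trace property* if the canonical trace is the only tracial state on $C_r^*(\Gamma)$. It has *fixed price 1* if all its free actions have cost 1.

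**Main Theorem** (Tucker-Drob [T]).

**(a)** *If $\Gamma$ has the unique trace property, then it is shift-minimal and has no non-trivial amenable IRS.*

**(b)** *If $\Gamma$ does not have fixed price 1, then $R$ is finite and $\Gamma/R$ is shift-minimal.*

**(c)** *If $\Gamma$ is shift-minimal, then $R=\{e\}$. Moreover, $\Gamma$ is shift-minimal if and only if it has no non-trivial amenable IRS weakly contained in $\mathbf s_\Gamma$.*

### Previous proofs

Tucker-Drob proves (a) by showing that stabilizers are amenable and then building a trace from a direct integral of quasi-regular representations [T, §§3.2, 5.4]. His proof of (b) is much longer. It uses transfinite towers of normalizers, the Abért–Weiss theorem, and a semicontinuity theory for cost [T, §§3.2, 6.2, 6.5]. His proof of (c) uses co-induction.

The best later result is due to Bader, Duchesne and Lécureux [BDL]: *every amenable IRS lies in $R$*. Consequently, every countable group with trivial amenable radical is shift-minimal. This gives the simplest previous route to the whole Main Theorem that I know.

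Their proof, which also covers locally compact groups, starts with a minimal compact convex $\Gamma$-space $C$. It makes the closed convex subsets of $C$ into a new compact convex space and shows that $H\mapsto\operatorname{Fix}_C(H)$ is Borel. It then takes a barycentre and uses the extremality of $C$.

A second route goes through the theorem of Breuillard, Kalantar, Kennedy and Ozawa that every trace on $C_r^*(\Gamma)$ is supported on $R$ [BKKO, Theorem 4.1]. Their proof and Haagerup's [H] both use boundary actions.

### What is new

The statements proved here are known. The contribution consists of the following arguments.

1. **A contraction inequality (§4).** For countable groups, one convolution and the expectation of a finite sum replace the whole argument of [BDL]. No compactness, fixed point property, space of convex sets or operator algebra is needed. I have not found this argument in the literature.

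2. **A direct passage from unique trace to freeness (§3).** Summing covariances over a fine partition produces the required trace, with no use of amenability or random subgroups. For ergodic non-atomic actions, the existence of this trace also follows from a theorem of Dudko and Grigorchuk [DG, Theorem 1], which we do not use.

3. **An elementary proof of [BKKO, Theorem 4.1] (appendix).** This is a quadratic version of the first argument. It is not needed for the Main Theorem.

We use no result of [T], [BDL] or [BKKO]. Beyond textbook facts, the only input is Gaboriau's classical theorem [G] that an infinite amenable normal subgroup forces fixed price 1. It is quoted in [T] as well, and serves only to show that $R$ is finite in (b). We recall its proof in §5. The other results of [T], such as those on continuity of cost, are neither needed nor reproved.

## 2. Preliminaries

**Amenability.** For $f,u\in\ell^1(\Gamma)$ write
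$$(sf)(x)=f(s^{-1}x),\qquad f*u=\sum_x f(x)\,xu .$$
Then $s(f*u)=(sf)*u$ and $\|f*u\|_1\le\|f\|_1\|u\|_1$. For finite $S\subseteq\Gamma$ put
$$h(S)=\inf_f\sum_{s\in S}\|sf-f\|_1\ \in[0,2|S|],$$
where $f$ ranges over the probability measures on $\Gamma$. By density, finitely supported $f$ suffice.

Reiter's criterion says that *$\langle S\rangle$ is amenable if and only if $h(S)=0$*. It makes no difference that $f$ lives on $\Gamma$ rather than on $\langle S\rangle$, since one can push $f$ forward by an $\langle S\rangle$-equivariant map $\Gamma\to\langle S\rangle$. We also use the existence of Følner sequences in amenable groups, and the stability of amenability under subgroups, extensions and directed unions [BHV, Appendix G].

**The Bernoulli shift.** Let $\Gamma$ act on $\mathcal H=\ell^2(\Gamma\times\mathbb N)$ by left translation in the first variable. The following standard observation (compare [KT]) is all that we use about the hypothesis $\mathbf a\prec\mathbf s_\Gamma$.

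**Lemma 1.** *If $\mathbf a\prec\mathbf s_\Gamma$ and $A\subseteq X$ is Borel, then there are $\xi_n\in\mathcal H$ such that*
$$\langle g\xi_n,\xi_n\rangle\longrightarrow c_A(g):=\mu(gA\cap A)-\mu(A)^2\qquad\text{for all }g\in\Gamma .$$

*Proof.* Fix an orthonormal basis of $L^2[0,1]$ containing $1$. The non-constant finite products of basis functions in distinct coordinates form an orthonormal basis of $L^2_0(\beta)$, the space of functions of mean zero. The group permutes this basis. Its stabilizers are finite, because each preserves a non-empty finite set of coordinates. So $L^2_0(\beta)$ is a countable sum of spaces $\ell^2(\Gamma/K)$ with $K$ finite. Each embeds in $\ell^2(\Gamma)$ by $\delta_{xK}\mapsto|K|^{-1/2}1_{xK}$. Hence $L^2_0(\beta)$ embeds isometrically and equivariantly in $\mathcal H$.

Choose $B_n$ with $\beta(gB_n\cap B_n)\to\mu(gA\cap A)$ for every $g$, including $g=e$. Take $\xi_n$ to be the image of $1_{B_n}-\beta(B_n)$. ∎

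## 3. Unique trace implies shift-minimality

Let $\lambda$ be the left regular representation. Let $\Phi$ be the set of functions $g\mapsto\tau(\lambda(g))$, where $\tau$ is a positive linear functional on $C_r^*(\Gamma)$. It contains $g\mapsto\langle g\xi,\xi\rangle$ for every $\xi\in\mathcal H$, and it is closed under sums. It is also closed under pointwise limits of sequences, because $\|\tau\|=\tau(1)$ and the $\lambda(g)$ span a dense subspace.

A conjugation invariant member of $\Phi$ comes from a tracial functional. So the unique trace property implies:

$$\text{every conjugation invariant }\varphi\in\Phi\text{ vanishes on }\Gamma\setminus\{e\}.\tag{1}$$

**Proposition 2.** *A group with the unique trace property is shift-minimal.*

*Proof.* Assume $\Gamma\neq\{e\}$ and let $\mathbf a\prec\mathbf s_\Gamma$. Let $Y\subseteq X$ be an invariant Borel set, and let $\mathcal P_n$ be successively finer finite Borel partitions of $Y$ that together separate points. Then
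$$\sum_{A\in\mathcal P_n}c_A(g)\longrightarrow\mu(Y\cap\operatorname{Fix}g)-\sum_{y\in Y}\mu(\{y\})^2 ,$$
because $\bigcup_A(gA\cap A)$ decreases to $Y\cap\operatorname{Fix}g$ and $\bigcup_A A\times A$ decreases to the diagonal of $Y\times Y$. The limit is conjugation invariant, and it lies in $\Phi$ by Lemma 1. By (1),
$$\mu(Y\cap\operatorname{Fix}g)=\sum_{y\in Y}\mu(\{y\})^2\qquad(g\ne e).\tag{2}$$
If $\mu$ has no atoms, taking $Y=X$ shows that $\mathbf a$ is free.

Otherwise, let $Y$ be the orbit of an atom, which is finite. Then (2) says that each $g\ne e$ fixes exactly $\mu(Y)$ points of $Y$. This integer lies in $(0,1]$, so $\mu(Y)=1$ and every element fixes a point of $Y$. In a finite transitive permutation group the average number of fixed points is 1. Hence the identity also fixes only one point of $Y$, and $\mathbf a$ is trivial. ∎

## 4. The contraction inequality

If $x^{-1}sx\in H$, then the edge from $x$ to $sx$ becomes a loop in $\Gamma/H$. The next lemma says that, when $H$ is amenable, such edges can be ignored in bounding $h(S)$.

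**Lemma 3.** *Let $H\le\Gamma$ be amenable, let $S\subseteq\Gamma$ be finite, and let $f$ be a finitely supported probability measure on $\Gamma$. Then*
$$h(S)\le\sum_{s\in S}\ \sum_{x:\ x^{-1}sx\notin H}|(sf-f)(x)|.\tag{3}$$

*Proof.* Put $L_s=\{x: x^{-1}sx\in H\}$, and note that $sL_s=L_s$. Let $\varepsilon>0$. Since $H$ is amenable, there is a probability measure $u$ such that
$$\|sxu-xu\|_1=\|x^{-1}sx\,u-u\|_1\le\varepsilon\qquad(s\in S,\ x\in L_s\cap\operatorname{supp}f).$$
Let $v=f*u$ and $f_s=f\,1_{\Gamma\setminus L_s}$. Then
$$sv-v=\sum_{x\in L_s}f(x)(sxu-xu)+(sf_s-f_s)*u .$$
Since $sL_s=L_s$, we have $sf_s-f_s=(sf-f)1_{\Gamma\setminus L_s}$. Therefore
$$\|sv-v\|_1\le\varepsilon+\sum_{x\notin L_s}|(sf-f)(x)|.$$
Sum over $s\in S$. The left side is then at least $h(S)$, and $\varepsilon$ was arbitrary. ∎

**Theorem 4** ([BDL]). *If $H$ is an amenable IRS of $\Gamma$, then $H\le R$ almost surely.*

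*Proof.* Let $T=\{g:\mathbb P(g\in H)>0\}$. Take a non-empty finite $S\subseteq T$ and put $p=\min_{s\in S}\mathbb P(s\in H)>0$. By invariance,
$$\mathbb P(x^{-1}sx\notin H)\le1-p\qquad(s\in S,\ x\in\Gamma).$$
Take expectations in the finite sum (3), and then the infimum over $f$. This gives
$$h(S)\le(1-p)\,h(S).$$
So $h(S)=0$ for every such $S$, and $\langle T\rangle$ is amenable. It is normal because $T$ is conjugation invariant. Since $\Gamma$ is countable, almost surely $H\subseteq T\subseteq R$. ∎

The convolution in Lemma 3 is the one in the classical proof that amenability passes to extensions. Comparing $\Gamma$ with $\Gamma/H$ for an IRS $H$ is in the spirit of Abért, Glasner and Virág [AGV]. Note that $u$ does not appear in (3), so it need not be chosen measurably in $H$.

**Corollary 5.** *If $\mathbf a\prec\mathbf s_\Gamma$ is non-trivial, then almost every stabilizer is contained in $R$. In particular, every countable group with trivial amenable radical is shift-minimal.*

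*Proof.* The stabilizer of a $\mu$-random point is an IRS. By Theorem 4 it suffices to show that it is amenable, an observation due to Tucker-Drob.

Let $S$ be a finite set whose common fixed set $\operatorname{Fix}S$ has positive measure. Since $\mu$ is not a point mass, there is $A\subseteq\operatorname{Fix}S$ with $0<\mu(A)<1$. Then $c_A(s)=c_A(e)>0$ for $s\in S$. Normalizing the vectors of Lemma 1 gives unit vectors $\xi_n\in\mathcal H$ with $\|s\xi_n-\xi_n\|\to0$ for $s\in S$. By Cauchy–Schwarz, the probability measures $f_n(x)=\sum_i|\xi_n(x,i)|^2$ satisfy
$$\|sf_n-f_n\|_1\le2\|s\xi_n-\xi_n\|.$$
Hence $h(S)=0$.

Now discard those of the countably many sets $\operatorname{Fix}S$ that are null. For each remaining point, every finite subset of its stabilizer generates an amenable group. So the stabilizer is amenable. ∎

## 5. Proof of the Main Theorem

**(a)** Shift-minimality is Proposition 2. For the second assertion, let $(F_n)$ be a left Følner sequence in $R$. The functions
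$$g\mapsto|gF_n\cap F_n|/|F_n|$$
lie in $\Phi$ and converge pointwise to $1_R$. So (1) gives $R=\{e\}$, a fact that goes back to [PS]. By Theorem 4, every amenable IRS is trivial.

(Corollary 5 now gives shift-minimality a second time. Thus Proposition 2 can be skipped by a reader who wants the whole theorem.)

**(b)** The preimage of an amenable normal subgroup of $\Gamma/R$ is amenable and normal in $\Gamma$. So $\Gamma/R$ has trivial amenable radical, and it is shift-minimal by Corollary 5.

It remains to recall Gaboriau's argument that $\Gamma$ has fixed price 1 if $R$ is infinite. The *cost* of an action is the infimum of $\sum_i\mu(\operatorname{dom}\phi_i)$ over countable families of partial Borel bijections $\phi_i$ that generate the orbit relation almost everywhere. We use two classical facts.

- Up to a null set, the orbits of an action of an amenable group are those of a single transformation [OW].
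- An action with infinite orbits has cost at least 1, and there are Borel sets of arbitrarily small measure that meet almost every orbit [KM].

Given a free action of $\Gamma$ and $\varepsilon>0$, let $U$ be a transformation generating the $R$-orbits. Choose sets $A_g$ for $g\in\Gamma$, each meeting almost every $R$-orbit, with $\sum_g\mu(A_g)<\varepsilon$. For every $g$ and almost every $z$ there is $k\in R$ with $kz\in A_g$. In the path
$$z,\quad kz,\quad gkz,\quad gz,$$
the middle step is made by $g|_{A_g}$. The other two steps stay in $R$-orbits, since $R$ is normal. Thus $U$ and the maps $g|_{A_g}$ generate the orbit relation, and the cost lies in $[1,1+\varepsilon]$. Hence it equals 1.

**(c)** Suppose that $R\ne\{e\}$. Let $\nu$ be the law of a random function $\Gamma\to[0,1]$ that is constant on each coset of $R$, with independent uniform values on different cosets. The shift on $([0,1]^\Gamma,\nu)$ is non-trivial, and $R$ fixes almost every point. We show that this action is weakly contained in $\mathbf s_\Gamma$.

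With $(F_n)$ a left Følner sequence in $R$, define equivariant maps $\eta_n:[0,1]^\Gamma\to[0,1]^\Gamma$ by
$$\eta_n(\omega)(x)=\Big(\max_{y\in xF_n}\omega(y)\Big)^{|F_n|}.$$
Under $\beta$, each coordinate of $\eta_n$ is uniform, and coordinates in different cosets of $R$ are independent. For $k\in R$, the coordinates at $x$ and $xk$ differ with probability
$$\frac{|F_n\triangle kF_n|}{|F_n\cup kF_n|}\longrightarrow0.$$
Hence $\beta(\eta_n^{-1}A)\to\nu(A)$ for every Borel set $A$ depending on finitely many coordinates. For such sets $A_i$, the sets $B_i=\eta_n^{-1}A_i$ with $n$ large satisfy the definition of weak containment. Such sets are dense in the measure algebra of $\nu$, so weak containment follows. Thus $\Gamma$ is not shift-minimal.

Together with Corollary 5, this shows that $\Gamma$ is shift-minimal if and only if $R=\{e\}$. If $R=\{e\}$, there is no non-trivial amenable IRS at all, by Theorem 4. If $R\neq\{e\}$, the point mass at $R$ is a non-trivial amenable IRS. Its conjugation action is the one-point action, which is weakly contained in $\mathbf s_\Gamma$. This proves the last assertion. ∎

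## Appendix. The same idea for traces

**Theorem 6** ([BKKO]). *If $\tau$ is a tracial state on $C_r^*(\Gamma)$, then $\tau(\lambda(g))=0$ for all $g\notin R$.*

Together with §§4–5, this shows that four properties are equivalent: unique trace, shift-minimality, triviality of all amenable IRSs, and triviality of $R$.

*Proof.* The set $T=\{g:\tau(\lambda(g))\ne0\}$ is conjugation invariant. So it suffices to prove $h(S)=0$ for every non-empty finite $S\subseteq T$. Fix $0<p<\min_{s\in S}|\tau(\lambda(s))|$.

We replace the $\ell^1$ distance by the triangular discrimination used in statistics. For finitely supported probability measures $f$ on $\Gamma$, put
$$D_s(f)=\sum\frac{(f-sf)^2}{f+sf},\qquad d=\inf_f\sum_{s\in S}D_s(f)\le 2|S|.$$
Here unlabelled sums run over $\Gamma$, and $0/0=0$. By Cauchy–Schwarz, $\|f-sf\|_1^2\le2D_s(f)$. So it suffices to prove $d=0$.

Fix $f$. By the Hahn–Banach theorem, every state on $C_r^*(\Gamma)$ is a weak\* limit of convex combinations of vector states of $\ell^2(\Gamma)$ [D, §3.4]. Such combinations are vector states of $\mathcal H$. Since $\tau(\lambda(x^{-1}sx))=\tau(\lambda(s))$, there is therefore a finitely supported unit vector $\xi\in\mathcal H$ with
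$$|\langle x\xi,sx\xi\rangle|\ge p\qquad(s\in S,\ x\in\operatorname{supp}f).\tag{4}$$
Put $u(y)=\sum_i|\xi(y,i)|^2$ and $v=f*u$.

Fix $s\in S$. Let $\Psi=(v-sv)/(v+sv)$, viewed also as a self-adjoint multiplication operator on $\mathcal H$. Its mean and standard deviation under the probability measure $xu$ are
$$a(x)=\langle\Psi x\xi,x\xi\rangle,\qquad\sigma(x)=\|(\Psi-a(x))x\xi\|.$$
Since $v\pm sv=(f\pm sf)*u$, we have
$$D_s(v)=\sum(v-sv)\Psi=\sum(f-sf)\,a,\tag{5}$$
$$D_s(v)=\sum(v+sv)\Psi^2=\sum(f+sf)(a^2+\sigma^2).\tag{6}$$
Put $V=\sum(f+sf)\sigma^2$. Subtracting (6) from twice (5) and completing the square gives
$$D_s(v)+V=\sum\big[2(f-sf)a-(f+sf)a^2\big]\le D_s(f).\tag{7}$$

Next, self-adjointness of $\Psi$ gives
$$(a(x)-a(sx))\langle x\xi,sx\xi\rangle=\langle x\xi,(\Psi-a(sx))sx\xi\rangle-\langle(\Psi-a(x))x\xi,sx\xi\rangle .$$
By (4), it follows that $p\,|a(x)-a(sx)|\le\sigma(x)+\sigma(sx)$ for $x\in\operatorname{supp}f$. By (5) and Cauchy–Schwarz,
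$$p\,D_s(v)=p\sum_xf(x)\big(a(x)-a(sx)\big)\le\sum(f+sf)\sigma\le\sqrt{2V}.$$
Substituting in (7), we obtain
$$D_s(f)\ge D_s(v)+\tfrac12p^2D_s(v)^2 .$$

The measure $v$ does not depend on $s$, and $\sum_{s\in S}D_s(v)\ge d$. Sum over $s$, apply Cauchy–Schwarz to the squares, and take the infimum over $f$. This gives
$$d\ge d+\frac{p^2d^2}{2|S|},$$
so $d=0$. ∎
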